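\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,indentfirst,mathrsfs}

\theoremstyle{plain}
	\newtheorem{Thm}{Theorem}[section]
	\newtheorem{Lem}[Thm]{Lemma}
	\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
	\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\inn}[2]{\left\langle#1, #2\right\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DD}{\mathscr{D}_{K,N,D}}

\begin{document}

\title{The dilation inequality for strongly-convex sets\\ via transport densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tsuji's lower bound for the dilation area of a strongly-convex set in a weighted Riemannian manifold under the curvature-dimension-diameter condition.
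The original proof rests on Klartag's needle decomposition and on a minimization problem for intervals.
We use neither.
The theorem follows by integrating a pointwise bound for the density of an optimal transport from the set to the complement of its dilation.
The whole range of parameters is covered, and only textbook results are quoted.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu$ be a log-concave probability measure on $\R^n$ and $C$ a centrally symmetric convex set.
Borell's lemma \cite{Bor} says that $1-\mu(tC)$ decays exponentially in $t$ when $\mu(C)>1/2$.
Its sharp form
\[
1-\mu(tC)\leq (1-\mu(C))^{(t+1)/2},\qquad t\geq 1,
\]
is due to Lov\'asz and Simonovits \cite{LS}.
It was extended to $s$-concave measures and to Borel sets in \cite{G}, \cite{NSV}, \cite{BN}, \cite{F}, and to manifolds of nonnegative weighted Ricci curvature by Klartag \cite{K}.
Tsuji \cite{T} viewed its infinitesimal version as an isoperimetric inequality and, for strongly-convex sets, found the counterpart under an arbitrary lower curvature bound.
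Our purpose is to give a simpler proof of this last result.

Let $(\M,g,\m)$ be an $n$-dimensional weighted Riemannian manifold with $\m(\M)=1$.
We suppose that $\M$ is \emph{geodesically-convex}, that is, any two points are joined by a minimizing geodesic; it need not be complete.
A set $A\subset\M$ is \emph{strongly-convex} if any two of its points are joined by exactly one minimizing geodesic, and this geodesic stays in $A$.
For a Borel set $A$ and $\varepsilon\in(0,1)$, the \emph{$\varepsilon$-dilation} $A_\varepsilon$ consists of $A$ and of the initial points of all minimizing geodesics $\gamma:[0,1]\to\M$ such that $\gamma^{-1}(A)$ has Lebesgue measure greater than $1-\varepsilon$.
It is an analytic set, hence $\m$-measurable.
The \emph{dilation area} of $A$ is
\[
\m^*(A):=\liminf_{\varepsilon\downarrow0}\frac{\m(A_\varepsilon)-\m(A)}{\varepsilon}.
\]

The lower bound is expressed through the model functions of E.~Milman \cite{Mi1}, \cite{Mi2}.
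Given $K\in\R$ and $N\neq1$, put for $H,t\in\R$
\[
J_H(t):=
\begin{cases}
(y_H)_+(t)^{N-1} & \text{if } N<\infty,\\
\exp(Ht-Kt^2/2) & \text{if } N=\infty,
\end{cases}
\]
where $y_H$ solves $y''+\frac{K}{N-1}y=0$ with $y(0)=1$ and $y'(0)=\frac{H}{N-1}$.
As in \cite{Mi2}, $(y_H)_+$ equals $y_H$ on the component of $\{y_H>0\}$ containing $0$ and vanishes elsewhere,\footnote{Reading $(y_H)_+$ as $\max\{y_H,0\}$ does not increase the profile \eqref{profile}, so that version of Theorem \ref{main} is covered as well.}
and $0^{N-1}=\infty$ when $N<1$.
Thus $J_H:\R\to[0,\infty]$ is continuous.
For $D\in(0,\infty]$ and $\theta\in[0,1]$, the \emph{CDD dilation profile} is
\begin{align}\label{profile}
\DD(\theta):=\inf_{0<a<D,\ H\in\R}\max\left\{\frac{a(1-\theta)}{\int_0^{D-a}J_H(t)\,dt},\ \frac{a\theta}{\int_{-a}^0J_H(t)\,dt}\right\}.
\end{align}

\begin{Thm}[{Tsuji \cite[Theorem 1.2]{T}}]\label{main}
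Let $K\in\R$, $D\in(0,\infty]$ and $N\in(-\infty,1)\cup[n,\infty]$ with $N\neq1$.
Suppose that $(\M,g,\m)$ is geodesically-convex, $\m(\M)=1$, $\Ric_N\geq K$ and $\mathrm{diam}\,\M\leq D$.
Then every strongly-convex Borel set $A\subset\M$ satisfies
\[
\m^*(A)\geq\DD(\m(A)).
\]
\end{Thm}

Let us compare the methods.
The proof in \cite{T}, the only one we know of, first invokes the main theorem of the memoir \cite{K}, which disintegrates $\m$ into curvature-dimension needles on each of which $A$ has measure $\m(A)$.
On each needle it then slides an interval until the dilation area is critical or the interval meets the boundary, and treats these two cases separately.

Our proof has no disintegration and no one-dimensional problem.
We transport $A$ optimally to $\M\setminus A_\varepsilon$ and consider the measure $\sigma$ which records the time that the mass spends at each place.
The mass passing through a point $x$ can be counted either at its origin or at its destination, and these two counts produce the two entries of the maximum in \eqref{profile}.
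Up to a normalization, they show that the density of $\sigma$ is at most $a(x)/\DD(\m(A))$, where $a(x)$ is the length of the transport ray behind $x$.
On the other hand, $a$ grows by the factor $1/(1-\varepsilon)$ while a ray crosses $A_\varepsilon\setminus A$.
Integrating $1/a$ against $\sigma$ proves the theorem.
Since we only need upper bounds for volumes of images, we never have to partition $\M$ or to study the endpoints of rays.

Several ingredients come from earlier work.
The use of $L^1$ transport for inequalities of this kind is Klartag's idea \cite{K}.
The transport density $\sigma$ and the Lipschitz control of ray directions (Lemma \ref{regularity}) belong to the theory of Monge's problem, see \cite{EG}, \cite{FM}.
Estimating $\sigma$ from both ends of the transport appears in the Euclidean $L^p$ bounds of Santambrogio \cite{S}.
Lemma \ref{comparison} is the Heintze--Karcher comparison \cite{HK} in the generality of \cite{Mi2}.
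Lemma \ref{volume} combines Alexandrov's theorem with Jacobi fields as in \cite{CMS}, and excludes focal points as in \cite[Section 2]{Br}.
We prove all three lemmas below.
The steps that we have not seen elsewhere are Proposition \ref{density} and its integration against $1/a$.

Section 2 fixes the notation, states the classical theorems that we quote, and gives the Jacobian comparison.
In section 3 we bound the transport density and deduce Theorem \ref{main}.

\section{Preliminaries for weighted Riemannian manifolds}

\subsection{Notation and classical theorems}

We write $d$ for the Riemannian distance, $B(x,r)$ for open balls, and $\m=e^{-\Psi}\mathrm{vol}_g$ with $\Psi\in C^\infty(\M)$.
From now on geodesics have unit speed.
The condition $\Ric_N\geq K$ means that
\[
\Ric_g(v)+\Hess\Psi(v,v)-\frac{\inn{\nabla\Psi}{v}^2}{N-n}\geq K
\]
for all unit vectors $v$.
The last term on the left is absent if $N=\infty$ or $N=n$, and in the latter case $\Psi$ must be constant.
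The hypotheses of Theorem \ref{main} on $(\M,g,\m)$ are in force throughout.

Besides the theorems of Lebesgue and Rademacher and the calculus of geodesics, we use the following three facts.

\begin{itemize}
\item[(KR)] \emph{Kantorovich--Rubinstein duality} \cite[Theorem 5.10 and Particular Case 5.16]{V}.
For two Borel probability measures on a compact metric space, there are a coupling $\pi$ of them and a $1$-Lipschitz function $u$ such that $u(q)-u(p)=d(p,q)$ for $\pi$-a.e.\ $(p,q)$.

\item[(Al)] \emph{Alexandrov's theorem} \cite[Theorems 14.1 and 14.25]{V}.
Let $u$ be locally semiconcave on an open subset of $\M$, that is, locally in coordinates $u-C|\cdot|^2$ is concave for some $C$.
Then at a.e.\ point $x$ there is a symmetric endomorphism $S$ of $T_x\M$ such that
\[
u(\exp_xv)=u(x)+\inn{\nabla u(x)}{v}+\tfrac12\inn{Sv}{v}+o(|v|^2),
\]
and $\nabla u$, on the set where it exists, is differentiable at $x$ with covariant derivative $S$.

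\item[(Ar)] \emph{The area inequality} \cite[3.2.3 and 3.2.5]{Fe}.
If $E\subset\M$ is Borel and $F:E\to\M$ is locally Lipschitz, then
\[
\m(F(E))\leq\int_Ee^{\Psi-\Psi\circ F}|\det dF|\,d\m.
\]
Here $dF$ is the differential along $E$, which exists and is unique a.e.\ in $E$.
\end{itemize}

\subsection{Comparison of Jacobians}

Let $\gamma:[-a,b]\to\M$ be a geodesic with $a,b>0$, and let $S$ be a symmetric endomorphism of $T_{\gamma(0)}\M$ with $S\dot\gamma(0)=0$.
Working in a parallel orthonormal frame, let $R(t)$ be the matrix of the curvature operator $R(\cdot,\dot\gamma)\dot\gamma$, and let $Y$ solve
\begin{align}\label{jacobi}
Y''+RY=0,\qquad Y(0)=\mathrm{Id},\qquad Y'(0)=S.
\end{align}

\begin{Lem}\label{comparison}
Put $H:=\tr S-\inn{\nabla\Psi}{\dot\gamma(0)}$.
If $Y$ is invertible on $(-a,b)$, then
\[
j(t):=e^{\Psi(\gamma(0))-\Psi(\gamma(t))}|\det Y(t)|\leq J_H(t)\qquad\text{for all } t\in[-a,b].
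\]
\end{Lem}

\begin{proof}
On $(-a,b)$ the matrix $W:=Y'Y^{-1}$ satisfies $W'+W^2+R=0$.
It is symmetric because $S$ and $R$ are, and $W\dot\gamma=0$ because $Y(t)\dot\gamma(0)=\dot\gamma(t)$.
Put $\alpha:=\tr W$, $\beta:=\inn{\nabla\Psi}{\dot\gamma}$ and $h:=(\log j)'=\alpha-\beta$.
Since $W$ has rank at most $n-1$, the Cauchy--Schwarz inequality and $\Ric_N\geq K$ give
\begin{align}\label{riccati}
h'\leq-K-\frac{\alpha^2}{n-1}-\frac{\beta^2}{N-n}\leq-K-\frac{h^2}{N-1}.
\end{align}
Here $1/\infty=0$, and we omit the term with $\alpha$ if $n=1$ (then $\alpha=0$) and the term with $\beta$ if $N=n$ (then $\beta=0$).
The second inequality is clear in these cases.
In all other cases its two sides differ by
\[
\frac{((N-n)\alpha+(n-1)\beta)^2}{(n-1)(N-n)(N-1)}\geq0.
\]

Let $I$ be the open interval on which $0<J_H<\infty$.
There $h_0:=(\log J_H)'$ solves $h_0'=-K-h_0^2/(N-1)$ with $h_0(0)=H=h(0)$.
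By \eqref{riccati}, $w:=h-h_0$ satisfies $w'+\frac{h+h_0}{N-1}w\leq0$.
Hence $tw(t)\leq0$, and $j\leq J_H$ on $I\cap(-a,b)$.
If $N>1$, then $J_H$ vanishes at any finite endpoint of $I$ while $j>0$ on $(-a,b)$, so $(-a,b)\subset I$.
If $N<1$, then $J_H=\infty$ outside $I$.
The values $t=-a,b$ follow by continuity.
\end{proof}

\section{Estimates for dilation areas}

\subsection{A bound for the transport density}\label{transport}

Let $P,Q\subset\M$ be disjoint compact sets of positive measure.
Apply (KR) on $P\cup Q$ to $\m|_P/\m(P)$ and $\m|_Q/\m(Q)$, obtaining $\pi$ and $u$.
Replace $u$ by the $1$-Lipschitz function $x\mapsto\min_{p\in P}\{u(p)+d(p,x)\}$ on $\M$.
This changes $u$ neither on $P$ nor at any $q$ with $u(q)-u(p)=d(p,q)$ for some $p\in P$.

Write $x\preceq y$ if $u(y)-u(x)=d(x,y)$.
This relation is closed and transitive, $p\preceq q$ for $\pi$-a.e.\ $(p,q)$, and every $x\in\M$ admits some $p\in P$ with $p\preceq x$.
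If $x\preceq y$ and $x\neq y$, then $u$ increases at unit rate along any minimizing geodesic from $x$ to $y$.
As $|\nabla u|\leq1$, it follows that
\begin{align}\label{velocity}
\text{the velocity of such a geodesic is $\nabla u$ wherever $u$ is differentiable.}
\end{align}
Set $U:=\M\setminus(P\cup Q)$ and
\[
T:=\{x\in U\mid x\preceq q\text{ for some }q\in Q\},
\]
which is closed in $U$.
For $x\in T$, define
\[
a(x):=\max\{d(p,x)\mid p\in P,\ p\preceq x\},\qquad
b(x):=\max\{d(x,q)\mid q\in Q,\ x\preceq q\}.
\]
These functions are positive and upper semicontinuous.
Moreover $a+b\leq D$, because $p\preceq x\preceq q$ implies $d(p,x)+d(x,q)=d(p,q)$.

\begin{Lem}\label{regularity}
The function $u$ is locally semiconcave on $U$ and differentiable at every point of $T$, and $\nabla u|_T$ is locally Lipschitz.
\end{Lem}

\begin{proof}
Fix $x_0\in U$.
Take $r>0$ so small that $B(x_0,10r)$ is relatively compact in $U$ and $d$ is smooth on pairs of distinct points of this ball.
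We use normal coordinates on $B:=B(x_0,r)$.

Given $x\in B$, moving from $x$ towards a point $p\in P$ with $p\preceq x$, we find $z\preceq x$ with $d(z,x)=3r$.
Then $u\leq u(z)+d(z,\cdot)$, with equality at $x$.
Since $2r\leq d(z,x_0)\leq4r$, the second derivatives of $d(z,\cdot)$ on $B$ are bounded independently of $x$.
Hence there are a constant $C$ and vectors $\xi_x$ such that
\begin{align}\label{taylor}
u(y)-u(x)-\xi_x\cdot(y-x)\leq C|y-x|^2\qquad\text{for all } x,y\in B,
\end{align}
so $u-C|\cdot|^2$ is concave on $B$.

If $x\in T\cap B$, we also find $z'\succeq x$ with $d(x,z')=3r$, and $u\geq u(z')-d(\cdot,z')$ with equality at $x$.
The two barriers touch at $x$, so both have differential $\xi_x$ there.
Thus \eqref{taylor} holds for such $x$ with the absolute value on the left, and $u$ is differentiable at $x$.
For $x,x'\in T$ near $x_0$ and $|v|=|x-x'|$, apply this to the pairs $(x,x')$, $(x,x'+v)$ and $(x',x'+v)$.
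We get $|(\xi_x-\xi_{x'})\cdot v|\leq6C|x-x'|^2$, and therefore $|\xi_x-\xi_{x'}|\leq6C|x-x'|$.
\end{proof}

For $x\in T$, put $\Phi_t(x):=\exp_x(t\nabla u(x))$.
By \eqref{velocity}, the geodesic $t\mapsto\Phi_t(x)$ is defined on $[-a(x),b(x)]$ and satisfies $u(\Phi_t(x))=u(x)+t$ there.
Also, for $p\in P$ and $q\in Q$ with $p\preceq x\preceq q$,
\begin{align}\label{ends}
p=\Phi_{-d(p,x)}(x),\qquad q=\Phi_{d(x,q)}(x).
\end{align}

\begin{Lem}\label{volume}
There is a Borel function $H:T\to\R$ such that, for all $t\in\R$ and all Borel sets $E\subset\{x\in T\mid-a(x)\leq t\leq b(x)\}$,
\[
\m(\Phi_t(E))\leq\int_EJ_{H(x)}(t)\,d\m(x).
\]
\end{Lem}

\begin{proof}
By Lemma \ref{regularity}, $\Phi_t$ is locally Lipschitz on $E$, and the conclusion of (Al) holds at a.e.\ $x\in T$.
Fix such a point $x$, with its endomorphism $S$, and write $a=a(x)$, $b=b(x)$ and $\gamma(t)=\Phi_t(x)$.
Differentiating $\nabla u(\gamma(t))=\dot\gamma(t)$ at $t=0$ gives $S\dot\gamma(0)=0$.
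The differential of $\Phi_t$ at $x$ is the matrix $Y(t)$ of \eqref{jacobi}.
By (Ar) and Lemma \ref{comparison}, the assertion holds with $H(x):=\tr S-\inn{\nabla\Psi}{\nabla u}(x)$, extended by $0$ to a null set, once we show that $Y$ is invertible on $(-a,b)$.

Every piecewise smooth curve $c:[0,b]\to\M$ ending at $\gamma(b)$ satisfies
\[
u(c(0))+\frac12\int_0^b|\dot c|^2\,dt\geq u(c(0))+\int_0^b|\dot c|\,dt-\frac b2\geq u(\gamma(b))-\frac b2,
\]
with equality for $c=\gamma$.
Take $c(t)=\exp_{\gamma(t)}(\tau Z(t))$, where $Z$ is a piecewise smooth vector field along $\gamma$ with $Z(b)=0$.
Expanding to second order in $\tau$, we obtain
\[
\mathcal I(Z,Z):=\inn{SZ(0)}{Z(0)}+\int_0^b\left(|Z'|^2-\inn{RZ}{Z}\right)dt\geq0.
\]
Suppose that $V(t)=Y(t)v$ vanishes at some $t_0\in(0,b)$, and let $Z_0:=V\mathbf 1_{[0,t_0]}$.
Integration by parts gives $\mathcal I(Z_0,Z)=\inn{V'(t_0)}{Z(t_0)}$ for every $Z$.
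In particular $\mathcal I(Z_0,Z_0)=0$, so $\mathcal I(Z_0,\cdot)=0$ by the nonnegativity of $\mathcal I$.
Hence $V'(t_0)=0$, so that $V\equiv0$ and $v=0$.
The same argument for $-u$ and the reversed geodesic applies to $t_0\in(-a,0)$.
\end{proof}

For $\pi$-a.e.\ $(p,q)$, we have $p\preceq q$ and, by Rademacher's theorem, $u$ is differentiable at $p$.
By \eqref{velocity}, $\gamma_{pq}(s):=\exp_p(s\nabla u(p))$, $0\leq s\leq d(p,q)$, is then the minimizing geodesic from $p$ to $q$.
The \emph{transport density} is the Borel measure on $T$ given by
\[
\sigma(E):=\int_{P\times Q}\int_0^{d(p,q)}\mathbf 1_E(\gamma_{pq}(s))\,ds\,d\pi(p,q).
\]

\begin{Prop}\label{density}
Let $\theta\in(0,1)$ and $\lambda:=\min\{\m(P)/\theta,\ \m(Q)/(1-\theta)\}$.
Then, as measures on $T$,
\[
\lambda\,\DD(\theta)\,d\sigma\leq a\,d\m.
\]
\end{Prop}

\begin{proof}
We may assume $\DD(\theta)>0$.
For $x\in T$, put
\[
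I_-(x):=\int_{-a(x)}^0J_{H(x)}(t)\,dt,\qquad I_+(x):=\int_0^{b(x)}J_{H(x)}(t)\,dt.
\]
Let $E\subset T$ be Borel and $s>0$.
If $s\leq d(p,q)$ and $\gamma_{pq}(s)\in E$, then $p\in\Phi_{-s}(E\cap\{a\geq s\})$ by \eqref{ends}.
The first marginal of $\pi$ is at most $\m/\m(P)$.
Hence, by Lemma \ref{volume}, the set of such pairs $(p,q)$ has $\pi$-measure at most
\[
\frac1{\m(P)}\int_{E\cap\{a\geq s\}}J_{H(x)}(-s)\,d\m(x).
\]
Integrating in $s$ gives the first of the inequalities
\[
\sigma(E)\leq\frac1{\m(P)}\int_EI_-\,d\m,\qquad\sigma(E)\leq\frac1{\m(Q)}\int_EI_+\,d\m.
\]
The second is obtained in the same way, by measuring arclength from $q$ and using $\Phi_s$ and the second marginal.
Apply the first where $I_-/\theta\leq I_+/(1-\theta)$ and the second elsewhere.
This yields
\begin{align}\label{minimum}
\lambda\,d\sigma\leq\min\left\{\frac{I_-}{\theta},\ \frac{I_+}{1-\theta}\right\}d\m.
\end{align}
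Since $0<b(x)\leq D-a(x)$, the definition \eqref{profile} shows that this minimum is at most $a(x)/\DD(\theta)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\theta:=\m(A)$.
Letting $a\to0$ with $H=0$ in \eqref{profile} gives $\DD(0)=0$, and letting $H\to-\infty$ with $a$ fixed gives $\DD(1)=0$.
We may therefore assume $\theta\in(0,1)$.

We first note that every Lebesgue density point $x\in A$ is an interior point, so that $\m(\mathrm{int}\,A)=\theta$.
Indeed, let $y$ be close to $x$ and $r:=d(x,y)>0$.
Since $B(y,r)\subset B(x,2r)$, the set $A$ covers more than half of $B(y,r)$ in normal coordinates at $y$.
Thus it contains two points $\exp_y(\pm v)$ with $|v|<r$.
The short geodesic joining them through $y$ is minimizing, whence $y\in A$.

Now fix $\varepsilon\in(0,1)$.
We claim that
\begin{align}\label{finite}
\m(A_\varepsilon)-\theta\geq\varepsilon\,\frac{1-\m(A_\varepsilon)}{1-\theta}\,\DD(\theta).
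\end{align}
This is trivial if $\m(A_\varepsilon)=1$.
Otherwise, choose compact sets $P\subset\mathrm{int}\,A$ and $Q\subset\M\setminus A_\varepsilon$ of positive measure, and use the notation of subsection \ref{transport}.
Let $L\subset T$ be a Borel set which contains $T\cap(A_\varepsilon\setminus A)$ and has the same measure.

Consider one of the geodesics $\gamma_{pq}$.
Among the points $p_0\in P$ with $p_0\preceq p$, take one farthest from $p$.
Then $\gamma_{pq}$ extends backwards to a minimizing geodesic $\gamma:[0,\ell]\to\M$ from $p_0$ to $q$.
At every point $\gamma(s)\in T$ lying after $p$, we have $a(\gamma(s))=s$.
Indeed, by \eqref{ends}, a point of $P$ realizing a larger value would lie on the backward prolongation of $\gamma$, contrary to the choice of $p_0$.

As $A$ is strongly-convex and $p_0\in\mathrm{int}\,A$, the set $\gamma^{-1}(A)$ is an interval with endpoints $0$ and $s_0>0$.
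For $s\geq s_0$, the proportion of $\gamma|_{[0,s]}$ lying in $A$ is $s_0/s$.
Since $q\notin A_\varepsilon$, this forces $\ell\geq s_0/(1-\varepsilon)$, and it shows that
\[
\gamma(s)\in A_\varepsilon\setminus A\qquad\text{for } s_0<s<\frac{s_0}{1-\varepsilon}.
\]
These points lie between $p$ and $q$ and outside $P\cup Q$, so they belong to $L$.
Consequently, the integral of $\mathbf 1_L/a$ along $\gamma_{pq}$ is at least
\[
\int_{s_0}^{s_0/(1-\varepsilon)}\frac{ds}{s}=\log\frac1{1-\varepsilon}\geq\varepsilon.
\]
Averaging with respect to $\pi$ and applying Proposition \ref{density}, we obtain
\[
\varepsilon\lambda\,\DD(\theta)\leq\lambda\,\DD(\theta)\int_L\frac{d\sigma}{a}\leq\m(L)\leq\m(A_\varepsilon)-\theta.
\]
By inner regularity we may let $\m(P)\to\theta$ and $\m(Q)\to1-\m(A_\varepsilon)$.
Then $\lambda\to(1-\m(A_\varepsilon))/(1-\theta)$, which proves \eqref{finite}.

Finally, \eqref{finite} can be rewritten as
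\[
\frac{\m(A_\varepsilon)-\theta}{\varepsilon}\geq\frac{(1-\theta)\,\DD(\theta)}{1-\theta+\varepsilon\,\DD(\theta)},
\]
and the theorem follows on letting $\varepsilon\downarrow0$.
\end{proof}

\begin{Rem}
\begin{itemize}
\item[(1)] Applying the localization theorem of \cite{K} directly to $\mathbf 1_A-\theta$ requires $\m$ to have a finite first moment.
The hypotheses of Theorem \ref{main} do not imply this.
For example, when $-1\leq N<0$, the probability density proportional to $(1+|x|^2)^{(N-n)/2}$ on $\R^n$ satisfies $\Ric_N\geq0$ and has infinite first moment.
The question does not arise above, because only compact sets are transported.

\item[(2)] The bound \eqref{minimum} also gives Milman's isoperimetric inequality \cite{Mi1}, \cite{Mi2}, and with it the L\'evy--Gromov inequality.
Let $A$ be any Borel set with $\m(A)=\theta\in(0,1)$, let $A^r$ be its open $r$-neighborhood, and take $P\subset A$ and $Q\subset\M\setminus A^r$.
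Each $\gamma_{pq}$ spends time at least $r$ in $A^r\setminus A$.
Arguing as for \eqref{finite}, we get
\[
\liminf_{r\downarrow0}\frac{\m(A^r)-\theta}{r}\geq\inf_{a,b,H}\max\left\{\frac{\theta}{\int_{-a}^0J_H\,dt},\ \frac{1-\theta}{\int_0^bJ_H\,dt}\right\},
\]
where $H\in\R$ and $a,b>0$ satisfy $a+b=D$ (with $a=b=\infty$ if $D=\infty$).
\end{itemize}
\end{Rem}

\end{document}
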